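\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tp}{\intercal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\med}{median}

\begin{document}

\title{\bf Exactly Gaussian Selective Inference with Randomization}
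\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panigrahi, Fry and Taylor obtained an exact pivot for one coefficient at a time after the randomized LASSO.
We reduce the whole selective problem to an ordinary Gaussian model.
After changing the randomization on an event of arbitrarily small probability $\delta$, we construct in closed form a new response that is exactly normal given the selection, with the original mean and a known covariance.
This covariance adapts to the size of the selected coefficients and never exceeds that of data splitting.
Classical joint and simultaneous procedures therefore become exact.
If the randomization is left unchanged, the same formula is accurate to $\delta$ in total variation, however rare the selection, and it yields exact scalar pivots.
For the carving randomization, we prove that $\delta$ cannot be zero and that the information we lose at strong signals is optimal, including its leading constant.
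\end{abstract}

\section{Introduction}

The polyhedral method of \citet{lee} made exact inference possible after the LASSO by conditioning on what was selected.
Gaussian noise at the selection step keeps the resulting intervals bounded \citep{kl}, and \citet{pft} showed that an exact pivot is then still available in closed form.
Their Theorem 3.1 concerns a single coefficient.
The conditioning event changes from one coefficient to the next, and the joint law of the pivots is not known.
The theorem also requires the noise variance to be known.

Joint questions would be easy with an estimator that is normal given the selection.
There are two existing candidates.
The estimator of \citet{pt} adapts to the strength of the signals, but it is only approximately normal, and \citet{pft} report that its intervals can undercover.
The splitting estimator of \citet{ry} is exactly normal, but it pays the same price whether the selection was doubtful or obvious.

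In this paper, we obtain exact normality and adaptivity together.
We construct a response $y^*$ and a matrix $V_*$ such that
$$
y^*\sim\cN(\mu,V_*)\quad\text{conditionally on the selection and on }V_*.
$$
The idea is to condition on each active LASSO coefficient only at the resolution needed to see its sign.
A coefficient of size $O$ is observed with an error whose standard deviation $h$ is about $O/a$, where $a$ is a threshold.
Exactness requires us to alter the randomization with a small probability $\delta$, and $a$ grows only like $\sqrt{2\log(1/\delta)}$.

For an illustration, take $200$ orthonormal features, unit noise variance, and a randomization that mimics selection on $80\%$ of the sample.
With ten resolutions, $a=4.6$ gives $\delta<0.01$.
Our standard error is $\{1+1/(0.25+h^2)\}^{1/2}$, which Table \ref{tab} evaluates at the nominal resolution $h=O/a$.

\begin{table}[h]
\centering
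\begin{tabular}{l|ccccc}
LASSO coefficient $O$ & near $0$ & $2.5$ & $5$ & $10$ & $20$\\ \hline
Data splitting & $2.24$ & $2.24$ & $2.24$ & $2.24$ & $2.24$\\
This paper & $2.24$ & $1.68$ & $1.30$ & $1.10$ & $1.03$
\end{tabular}
\caption{Standard errors from formula \eqref{eq:carve}. Without selection, the value is $1$.}
\label{tab}
\end{table}

The rest of the paper is organized as follows.
Section \ref{sec:background} reviews earlier methods and works through a scalar example.
Section \ref{sec:main} contains the exact reduction (Theorem \ref{thm:exact}), its counterpart for the unchanged randomization (Theorem \ref{thm:unchanged}), and the matching impossibility and optimality results (Theorem \ref{thm:lower}).
Section \ref{sec:examples} treats other selection rules and an unknown variance.
Section \ref{sec:discussion} discusses limitations.
All proofs are in the Appendix.

\section{Background}
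\label{sec:background}

\subsection{Some preliminaries}

We write $[d]=\{1,\dots,d\}$.
The standard normal density and distribution function are $\phi$ and $\Phi$, and we set $\bar\Phi=1-\Phi$ and $z_\alpha=\Phi^{-1}(1-\alpha/2)$.
For matrices, $\preceq$ is the positive semidefinite order and $M^+$ is the pseudoinverse.
Inequalities between vectors are entrywise.

Let $y\sim\cN(\mu,\sigma^2I_n)$ with $\mu$ arbitrary, and let $X\in\real^{n\times p}$ be fixed.
The variance is known until Section \ref{sec:variance}.
Draw $w\sim\cN(0,\Omega)$ independently of $y$, where $\Omega$ is positive definite.
The randomized LASSO solves
\begin{equation}
\widehat b=\underset{b\in\real^p}{\text{argmin}}\ \frac12\|y-Xb\|_2^2+\frac\epsilon2\|b\|_2^2+\lambda\|b\|_1-w^\tp b,
\label{eq:lasso}
\end{equation}
where $\lambda>0$ and $\epsilon\ge0$.
We assume that $H=X^\tp X+\epsilon I_p$ is positive definite, which allows $p>n$ if $\epsilon>0$.
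Let $E$ be the support of $\widehat b$ and $S$ the vector of its nonzero signs.

Fix an outcome $(\cE,\cS)$, and relabel the features so that $\cE=[q]$ with $q\ge1$.
With $v=X^\tp y+w$, define on the whole sample space
\begin{equation}
O=\diag(\cS)H_{\cE\cE}^{-1}(v_\cE-\lambda\cS),\qquad
U=\lambda^{-1}\left(v_{\cE^c}-H_{\cE^c\cE}\diag(\cS)O\right).
\label{eq:OU}
\end{equation}
The KKT conditions show that $\{E=\cE,S=\cS\}$ is the event
\begin{equation}
\cA=\{O>0,\ U\in\cD\},\qquad \cD=[-1,1]^{p-q}.
\label{eq:event}
\end{equation}
On $\cA$, the vector $O$ holds the absolute values of the active coefficients and $U$ is the inactive subgradient.
We denote by $D$ the linear part of the affine map $v\mapsto(O,U)$.

\subsection{Existing work}

Two exact methods serve as our benchmarks.

\medskip
\noindent\textbf{Data splitting}.
As in \citet{ry} and \citet{leiner}, the vector
$$
\widetilde y=y-\sigma^2X\Omega^{-1}w\sim\cN(\mu,\widetilde V),\qquad \widetilde V=\sigma^2I_n+\sigma^4X\Omega^{-1}X^\tp,
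$$
is independent of $v$.
It keeps this law after selection, at the cost of all the information in $v$.

\medskip
\noindent\textbf{The bivariate pivot}.
For a scalar target, \citet{pft} condition on $\cA$, on $U$, on a statistic that removes the nuisance parameters, and on a line through $O$ with a fixed direction.
The event $\cA$ cuts an interval out of this line, and the pivot comes from a bivariate Gaussian law truncated to that interval.
When many entries of $O$ are near zero, the interval can be very short.
The method then gains almost nothing over splitting, even for a strong signal; see Proposition \ref{prop:gap}.

\subsection{Warm-up}

Let $y\sim\cN(\mu,1)$ and $w\sim\cN(0,1)$, and suppose that we select when $O=y+w$ is positive.
Splitting uses $y-w$, which has variance $2$.

Now look first at $O+N$, where $N\sim\cN(0,h^2)$ is independent of $(y,w)$.
If $|O+N|>ah$, decide from the sign of $O+N$ and use
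$$
y^*=y-\frac{w+N}{1+h^2}.
$$
This variable is independent of $O+N$ and has variance $1+1/(1+h^2)$.
Otherwise, look at $O$ itself and use $y-w$.
In both cases the estimator is exactly normal given everything we looked at.

This two-stage rule has a one-stage description.
It selects when $O+\zeta>0$, where
$$\zeta=\med(N-ah,\ 0,\ N+ah).$$
The variable $\zeta$ does not depend on the data, and it vanishes with probability $1-2\bar\Phi(a)$.

The second description is the one that extends to the LASSO.
There we cannot take the looks first, because the vector $O$ in \eqref{eq:OU} depends on the model that has yet to be selected.
We can, however, put $\zeta$ into the randomization and reconstruct the looks afterwards.

\subsection{Connections with other work}

Conditional inference with randomization was developed by \citet{fst} and \citet{tt}, and \citet{review} give a recent review.
\citet{liu} evaluates the selective distribution by numerical integration, and \citet{heliu} sample from it with a Markov chain.
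\citet{lp} learn a transport map to obtain joint confidence sets, whose coverage error depends on the accuracy of the map.
\citet{kl} prove that conditional intervals for a scalar are shorter than those from splitting.
Our comparison with splitting holds for the entire covariance matrix.

Several of our ingredients are borrowed.
The looks form a group sequential test with the constant boundary of \citet{pocock}.
Revealing a statistic with gradually decreasing Brownian noise is a device from differential privacy \citep{whitehouse}.
Making a likelihood Gaussian by conditioning on latent precisions recalls \citet{psw}.
Our lower bound is in the spirit of the bound of \citet{wald} on expected sample size.
What we add is the embedding of such tests in the LASSO, an error bound that survives conditioning on rare events, and the limits on exact Gaussian pivots.

\section{Gaussian selective inference with the LASSO}
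\label{sec:main}

\subsection{Conditioning event}

Fix a threshold $a>0$ and resolutions $h_1>\dots>h_J>h_{J+1}=0$.
Let $B_1,\dots,B_p$ be independent standard Brownian motions, independent of $(y,w)$.
Only the $pJ$ values $B_l(h_j^2)$ are needed.
For $l\in[q]$, put $N_{l,j}=\cS_lB_l(h_j^2)$ and
$$
j_l=\min\left\{j\le J:\ |O_l+N_{l,j}|>ah_j\right\},
$$
with $j_l=J+1$ if there is no such $j$.
We condition on the \emph{transcript}
$$
\cT=\left(U,\ (O_l+N_{l,j})_{l\in[q],\ j\le j_l}\right).
$$
Thus a large coefficient is seen only coarsely, while a very small one is seen exactly.

Collect the noise in the last looks and in $U$ by setting
$$
\xi=Dw+(N_{1,j_1},\dots,N_{q,j_q},0,\dots,0)^\tp,\qquad
\Xi=D\Omega D^\tp+\diag(h_{j_1}^2,\dots,h_{j_q}^2,0,\dots,0).
$$
Our new response and its covariance are
\begin{equation}
y^*=y-\sigma^2XD^\tp\Xi^+\xi,\qquad V_*=\sigma^2I_n+\sigma^4XD^\tp\Xi^+DX^\tp .
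\label{eq:ystar}
\end{equation}

\begin{proposition}
\label{prop:transcript}
Conditionally on $\cT$, we have $y^*\sim\cN(\mu,V_*)$.
Moreover, $\sigma^2I_n\preceq V_*\preceq\widetilde V$ for every transcript.
\end{proposition}

This proposition does not yet account for selection, because $\cT$ does not determine $\cA$.
The next two theorems close that gap in two different ways.

\subsection{Pivot}

For each $l\in[p]$, start from $\zeta_{l,J+1}=0$ and compute, for $j=J,\dots,1$,
\begin{equation}
\zeta_{l,j}=\med\left(B_l(h_j^2)-ah_j,\ \zeta_{l,j+1},\ B_l(h_j^2)+ah_j\right).
\label{eq:zeta}
\end{equation}
Let $\zeta=(\zeta_{1,1},\dots,\zeta_{p,1})^\tp$.
This vector is drawn before selection and is independent of $(y,w)$.

\begin{theorem}
\label{thm:exact}
Solve \eqref{eq:lasso} with $w+H\zeta$ in place of $w$.
Define $(O,U)$ by \eqref{eq:OU} with $v=X^\tp y+w+H_{\cdot,\cE^c}\zeta_{\cE^c}$, and then define $\cT$, $y^*$ and $V_*$ as above.
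\begin{enumerate}
\item[(i)] Given any $(y,w)$, the solution equals that of \eqref{eq:lasso} with probability at least $1-2pJ\bar\Phi(a)$.
\item[(ii)] For every $\mu$, conditionally on $\{E=\cE,S=\cS\}$, $\cT$ and $\zeta_{\cE^c}$,
$$
y^*\sim\cN(\mu,V_*),\qquad \sigma^2I_n\preceq V_*\preceq\widetilde V .
$$
\end{enumerate}
\end{theorem}

The choice $a=\sqrt{2\log(pJ/\delta)}$ makes the exceptional probability in (i) at most $\delta$.
Part (ii) is exact for every choice of $a$ and of the resolutions.

Let $\beta=C^\tp\mu\in\real^k$, where $C$ has full column rank and may depend on the selected model.
Put
$$
\beta^*=C^\tp y^*,\qquad \Sigma_*=C^\tp V_*C,\qquad \widetilde\beta=C^\tp\widetilde y,\qquad \widetilde\Sigma=C^\tp\widetilde VC .
$$
Then $\Sigma_*^{-1/2}(\beta^*-\beta)$ is an exact $\cN(0,I_k)$ pivot.
It improves on splitting whatever symmetric convex shape we want for the confidence region.

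\begin{corollary}
\label{cor:shapes}
Let $\cB\subset\real^k$ be a convex body, symmetric about zero, such that $\widetilde\beta+\cB$ has coverage $1-\alpha$.
Choose $r$ so that $r\cB$ has probability $1-\alpha$ under $\cN(0,\Sigma_*)$.
Then $r\le1$ always.
In the setting of Theorem \ref{thm:exact}, the region $\beta^*+r\cB$ has conditional coverage exactly $1-\alpha$.
\end{corollary}

Taking a rectangle for $\cB$ gives exact simultaneous intervals, none longer than its counterpart from splitting.
Any other procedure for a normal vector with known covariance also keeps its guarantee.
One example is false discovery rate control by the method of \citet{fl}.

\subsection{Pivot under the unchanged randomization}

We now return to \eqref{eq:lasso} as it stands, which is the setting of \citet{pft}.
The looks are taken after selection.
A coupling with Theorem \ref{thm:exact} would give a conditional error of order $\delta/\PP(\cA)$, which says nothing about rare outcomes.
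We prove a bound in which $\PP(\cA)$ does not appear.

For a scalar target, we can also remove the remaining error.
Let $k=1$, and write $s^2=\Sigma_*$ and $\widetilde s^{\,2}=\widetilde\Sigma$.
If $s<\widetilde s$, define
$$
\vartheta^2=\frac{s^4}{\widetilde s^{\,2}-s^2},\qquad
T=\beta^*-\frac{\vartheta^2}{s^2}(\widetilde\beta-\beta^*),\qquad
g_l=\frac{\sigma^2h_{j_l}^2}{s^2}\,(\Xi^+DX^\tp C)_l\quad(l\in[q]).
$$
Let $(I_-,I_+)=\{t:O+(t-T)g>0\}$ and
\begin{equation}
\cP(b)=\frac{\int_{-\infty}^{\beta^*}\phi\left(\frac{x-b}{s}\right)W(x)\,dx}{\int_{-\infty}^{\infty}\phi\left(\frac{x-b}{s}\right)W(x)\,dx},
\qquad W(x)=\Phi\left(\frac{I_+-x}{\vartheta}\right)-\Phi\left(\frac{I_--x}{\vartheta}\right).
\label{eq:pivot}
\end{equation}
If $s=\widetilde s$, put $\cP(b)=\Phi((\beta^*-b)/s)$.

\begin{theorem}
\label{thm:unchanged}
Let $a>1$ and $\delta=3qJ\bar\Phi(a-1)$.
The following hold for every $X$, $\Omega$ and $\mu$.
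\begin{enumerate}
\item[(i)] The conditional law of $y^*$ satisfies
$$
\EE\left[d_{\rm TV}\big(\mathrm{Law}(y^*\mid\cT,\cA),\ \cN(\mu,V_*)\big)\ \Big|\ \cA\right]\le\delta .
$$
In particular, every region in Corollary \ref{cor:shapes} has coverage within $\delta$ of $1-\alpha$ given $\cA$.
\item[(ii)] For $k=1$, the pivot $\cP(\beta)$ is exactly $\mathrm{Unif}(0,1)$ given $\cA$.
Its equal-tailed interval is never longer than $2z_\alpha\widetilde s$.
As $\delta\to0$, along any sequence of problems, its endpoints are $\beta^*\pm z_\alpha s+o_P(s)$ given $\cA$.
\end{enumerate}
\end{theorem}

\begin{remark}
The pivot \eqref{eq:pivot} has the bivariate form used by \citet{kl} and \citet{pft}.
The difference is that the direction $g$ depends on the data.
Through the factors $h_{j_l}^2$, it barely moves the coefficients that are close to zero.
\end{remark}

\subsection{Pivot under data carving}
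\label{sec:carving}

For the rest of this section, take $\epsilon=0$ and the carving covariance $\Omega=\tau^2X^\tp X$.
This mimics selection on a fraction $\rho=\sigma^2/(\sigma^2+\tau^2)$ of the sample.
The target $\beta$ is the vector of coefficients in the selected model, so $C=X_\cE(X_\cE^\tp X_\cE)^{-1}$.
Let
$$
\widehat\beta=C^\tp y,\qquad \Sigma=\sigma^2(X_\cE^\tp X_\cE)^{-1},\qquad \Theta=\tau^2(X_\cE^\tp X_\cE)^{-1},\qquad \Lambda=\diag(h_{j_1}^2,\dots,h_{j_q}^2).
$$

\begin{corollary}
\label{cor:carve}
We have $\widetilde\Sigma=\Sigma/(1-\rho)$ and
\begin{equation}
\Sigma_*=\Sigma+\Sigma(\Theta+\Lambda)^{-1}\Sigma,\qquad \Sigma^{-1}-\Sigma_*^{-1}=(\Sigma+\Theta+\Lambda)^{-1}.
\label{eq:carve}
\end{equation}
Suppose that $h_j/h_{j+1}=\gamma$ for $j<J$, and let $z>0$.
Given $O$ with $|O_l|\ge(a+z)h_J$, with probability at least $1-2\bar\Phi(z)$,
\begin{equation}
h_{j_l}\ge\min\left\{h_1,\ \frac{|O_l|}{\gamma(a+z)}\right\}.
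\label{eq:resolution}
\end{equation}
\end{corollary}

Formula \eqref{eq:carve} moves from splitting at $\Lambda=0$ to ordinary least squares as $\Lambda$ grows.
It resembles the approximate covariance of \citet{pt}, with $\Lambda$ in the role of the inverse Hessian of their barrier.

The next example has one strong signal and many borderline ones.
In it, the bivariate pivot is asymptotically no better than splitting, while our intervals pay nothing for selection.

\begin{proposition}
\label{prop:gap}
Let $\sigma=1$, fix $\tau$, and let $p=q\to\infty$ with all signs in $\cS$ positive.
Suppose that $\Sigma$ has unit diagonal, that $\Sigma_{1l}=\Sigma_{l1}=(-1)^lq^{-3/4}$ for $l\ge2$, and that its other entries vanish.
Let $\EE O=(q,0,\dots,0)^\tp$.
In Theorem \ref{thm:unchanged}, take $J=1$, $h_1=\sqrt q$ and $\delta=1/q$.
Given $\cA$, the length of the exact interval for $\beta_1$ converges in probability to
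$$
\frac{2z_\alpha}{\sqrt{1-\rho}}\ \text{ for the pivot of \citet{pft}},\qquad 2z_\alpha\ \text{ for the pivot \eqref{eq:pivot}}.
$$
\end{proposition}

\subsection{Optimality of the conditioning}

One would like Theorem \ref{thm:exact} to hold with no change to the randomization.
We show that this is impossible for any method, and we find the least price of a change of size $\delta$.

Call a pair of possibly randomized statistics $(\beta^\circ,\Sigma_\circ)$ an \emph{exact Wald pivot} for a subvector $\beta_F$ if $\Sigma_\circ$ is positive definite and
$$\Sigma_\circ^{-1/2}(\beta^\circ-\beta_F)\sim\cN(0,I)$$
given the outcome $(\cE,\cS)$, for every $\mu$.
We do not require normality given $\Sigma_\circ$.
When $F=\cE$, we measure the information lost by
$$
\mathrm{Loss}=\Sigma^{-1}-\left(\EE\left[\Sigma_\circ^{-1/2}\mid E=\cE,S=\cS\right]\right)^2 .
$$
A randomized selection rule is a \emph{$\delta$-perturbation} if, given any $y$, its probability of reporting $(\cE,\cS)$ is within $\delta$ of that of \eqref{eq:lasso}.

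\begin{theorem}
\label{thm:lower}
Fix $X$, $\lambda$, $\sigma$, $\tau$ and $(\cE,\cS)$ in the setting of Section \ref{sec:carving}.
\begin{enumerate}
\item[(i)] After the unchanged LASSO \eqref{eq:lasso}, every exact Wald pivot for $\beta_F$ satisfies $(\Sigma_\circ)_{ll}\ge\widetilde\Sigma_{ll}$ almost surely on $\cA$, for all $l\in F$.
\item[(ii)] Let $\mu=X_\cE\beta$ be such that $\theta=\EE O$ under \eqref{eq:lasso} is $m$ times a fixed positive vector.
Let $m\to\infty$ with $\delta m^2\to0$ and $\log(1/\delta)=o(m^2)$.
For any $\delta$-perturbations and any exact Wald pivots for $\beta$,
$$
\mathrm{Loss}_{ll}\ \ge\ (2+o(1))\,\frac{\log(1/\delta)}{\theta_l^2},\qquad l\in[q].
$$
The procedure of Theorem \ref{thm:exact} attains equality for all $l$ at once, with $J=\lceil\log^2m\rceil$ resolutions spaced geometrically from $m$ to $1$, and $2pJ\bar\Phi(a)=\delta$.
\end{enumerate}
\end{theorem}

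Part (i) says that, under the carving randomization itself, no exact Wald interval for a selected coefficient is ever shorter than the splitting interval.
In particular, no refinement of the Gaussian approximation of \citet{pt} can be both exact and shorter than splitting.

\section{More examples}
\label{sec:examples}

\subsection{General setup}

The proofs of Proposition \ref{prop:transcript} and Theorem \ref{thm:unchanged} use only two facts.
The vector $(O,U)$ is affine in $v$, and the selection event has the form $\{O>0,U\in\cD\}$ and positive probability.
The matrix $D$ may have any shape and rank.
Both results therefore hold for every polyhedral event in $v$, with $O$ the vector of slacks.
This includes the screening and SLOPE examples of \citet{pft}.
For the LASSO, we may also list the inactive constraints among the slacks, and so avoid conditioning on the exact subgradient.

The proof of Theorem \ref{thm:exact} applies to the objective $\frac12b^\tp Hb-v^\tp b+\lambda\|b\|_1$ for any positive definite $H$.
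The choice $H=I_p$ is randomized screening of correlations.

\subsection{Unknown noise variance}
\label{sec:variance}

All of our auxiliary variables are functions of finitely many normal variables, which can be taken from the residuals.
Suppose that $\mu$ lies in a known subspace $\mathcal M$ containing the columns of $X$, and that
$$n-\dim\mathcal M=p(J+1)+d_0+d,\qquad d_0,d\ge1.$$
In an orthonormal basis of $\mathcal M^\perp$, the coordinates of $y$ are independent $\cN(0,\sigma^2)$ variables.
We divide them as follows.
\begin{enumerate}
\item Use $p$ of them to form $w\sim\cN(0,\sigma^2\Omega_0)$ for a fixed $\Omega_0$.
\item Use $pJ$ of them to form $\sigma B_l(h_j^2)$, which replaces $B_l(h_j^2)$.
\item Let $\widehat\sigma_0^2$ and $\widehat\sigma^2$ be the mean squares of the next $d_0$ and the last $d$.
\end{enumerate}

\begin{corollary}
\label{cor:t}
Run the procedure of Theorem \ref{thm:exact} with these variables and the threshold $a\widehat\sigma_0$.
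Evaluate \eqref{eq:ystar} with $1$ and $\Omega_0$ in place of $\sigma$ and $\Omega$.
If the columns of $C$ lie in $\mathcal M$, then given the selection and the transcript, $(\beta^*-\beta)/\widehat\sigma$ has exactly the multivariate $t_d$ law with scale matrix $\Sigma_*$.
Moreover, $\PP(\zeta\ne0)\le pJ\,\PP(|t_{d_0}|>a)$.
Both statements hold for all $\mu\in\mathcal M$ and $\sigma>0$.
\end{corollary}

\subsection{Repeated selection}

After Theorem \ref{thm:exact}, the vector $V_*^{-1/2}y^*$ is again a Gaussian response with known spherical covariance.
We can run a second randomized LASSO on it, with a design chosen in the light of the first, and apply the theorem once more.
By induction, inference remains exactly Gaussian after any fixed number of such rounds.

\section{Discussion}
\label{sec:discussion}

Conditioning on each coefficient at its own resolution turns selective inference after the randomized LASSO into inference for a normal mean.
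The reduction is exact after an arbitrarily rare change to the randomization, and it is uniformly accurate without one.
Theorem \ref{thm:lower} shows that one of these two concessions is necessary.

The method has limitations.
Its scalar intervals are not always shorter than those of \citet{pft}.
If every active coefficient is far from zero, their truncation has almost no effect, whereas we lose information of order $\log(1/\delta)/O_l^2$.
The procedure also uses additional random numbers, and Corollary \ref{cor:t} needs more than $(J+2)p$ observations.
Finally, Theorem \ref{thm:lower} concerns exact Wald pivots.
It does not rule out conservative regions that improve on splitting for every shape under the unchanged randomization, and we leave that question open.

\begin{thebibliography}{99}

\bibitem[Anderson(1955)]{anderson}
Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.}, 6, 170--176.

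\bibitem[Borell(1975)]{borell}
Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.}, 30, 207--216.

\bibitem[Fithian and Lei(2022)]{fl}
Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.}, 50, 3091--3118.

\bibitem[Fithian et~al.(2014)]{fst}
Fithian, W., Sun, D., and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.

\bibitem[He and Liu(2026)]{heliu}
He, J. and Liu, S. (2026). Pseudo-marginal sampling for selective inference. arXiv:2611.13492.

\bibitem[Kivaranovic and Leeb(2024)]{kl}
Kivaranovic, D. and Leeb, H. (2024). A (tight) upper bound for the length of confidence intervals with conditional coverage. \emph{Electron. J. Statist.}, 18, 1677--1701.

\bibitem[Lee et~al.(2016)]{lee}
Lee, J. D., Sun, D. L., Sun, Y., and Taylor, J. E. (2016). Exact post-selection inference, with application to the lasso. \emph{Ann. Statist.}, 44, 907--927.

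\bibitem[Leiner et~al.(2025)]{leiner}
Leiner, J., Duan, B., Wasserman, L., and Ramdas, A. (2025). Data fission: splitting a single data point. \emph{J. Amer. Statist. Assoc.}, 120.

\bibitem[Liu(2023)]{liu}
Liu, S. (2023). An exact sampler for inference after polyhedral model selection. arXiv:2308.10346.

\bibitem[Liu and Panigrahi(2025)]{lp}
Liu, S. and Panigrahi, S. (2025). Flexible selective inference with flow-based transport maps. arXiv:2506.01150.

\bibitem[Neufeld et~al.(2026)]{review}
Neufeld, A., Perry, R., and Witten, D. (2026). Inference conditional on selection: a review. arXiv:2604.09779.

\bibitem[Panigrahi et~al.(2022)]{pft}
Panigrahi, S., Fry, K., and Taylor, J. (2022). Exact selective inference with randomization. arXiv:2212.12940.

\bibitem[Panigrahi and Taylor(2023)]{pt}
Panigrahi, S. and Taylor, J. (2023). Approximate selective inference via maximum likelihood. \emph{J. Amer. Statist. Assoc.}, 118, 2810--2820.

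\bibitem[Pocock(1977)]{pocock}
Pocock, S. J. (1977). Group sequential methods in the design and analysis of clinical trials. \emph{Biometrika}, 64, 191--199.

\bibitem[Polson et~al.(2013)]{psw}
Polson, N. G., Scott, J. G., and Windle, J. (2013). Bayesian inference for logistic models using P\'olya--Gamma latent variables. \emph{J. Amer. Statist. Assoc.}, 108, 1339--1349.

\bibitem[Rasines and Young(2023)]{ry}
Rasines, D. G. and Young, G. A. (2023). Splitting strategies for post-selection inference. \emph{Biometrika}, 110, 597--614.

\bibitem[Tian and Taylor(2018)]{tt}
Tian, X. and Taylor, J. (2018). Selective inference with a randomized response. \emph{Ann. Statist.}, 46, 679--710.

\bibitem[Wald(1947)]{wald}
Wald, A. (1947). \emph{Sequential Analysis}. Wiley.

\bibitem[Whitehouse et~al.(2022)]{whitehouse}
Whitehouse, J., Ramdas, A., Wu, Z. S., and Rogers, R. (2022). Brownian noise reduction: maximizing privacy subject to accuracy constraints. \emph{Advances in Neural Information Processing Systems}, 35.

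\end{thebibliography}

\section{Appendix}

\subsection{Proofs for the pivots}

We use three published results.
\begin{enumerate}
\item[(a)] If a set has standard Gaussian measure $\Phi(x)$, then its Euclidean $1$-neighborhood has measure at least $\Phi(x+1)$ \citep{borell}.
\item[(b)] If $\Sigma_1\preceq\Sigma_2$, then $\cN(0,\Sigma_1)$ gives each symmetric convex set at least as much mass as $\cN(0,\Sigma_2)$ does \citep{anderson}.
\item[(c)] Let $Z\sim\cN(b,s^2)$ and $T\mid Z\sim\cN(Z,\vartheta^2)$.
The equal-tailed interval for $b$ based on the law of $Z$ given $T\in(I_-,I_+)$ has length less than $2z_\alpha s\sqrt{1+s^2/\vartheta^2}$ \citep[Theorem 3.1]{kl}.
\end{enumerate}

We also use the following observation repeatedly.
For a fixed $\mathbf j\in[J+1]^q$, \emph{freeze} a quantity by replacing $(j_1,\dots,j_q)$ with $\mathbf j$ in its definition.
The frozen transcript $\cT_{\mathbf j}$ and the frozen $y^*$ are affine in the Gaussian vector $(y,w,N)$.
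The event $\{(j_1,\dots,j_q)=\mathbf j\}$ is determined by $\cT_{\mathbf j}$.
On this event, conditioning on $\cT$ is therefore the same as conditioning on $\cT_{\mathbf j}$.

\begin{proof}[Proof of Proposition \ref{prop:transcript}]
Freeze all quantities.
Then $\xi\sim\cN(0,\Xi)$ is independent of $y$, so $y^*\sim\cN(\mu,V_*)$.
Up to a constant, the vector $DX^\tp y+\xi$ lists the last looks and $U$.
Since $\Xi\succeq D\Omega D^\tp$, the range of $\Xi$ contains that of $D$.
Hence
$$
\Cov(y^*,\ DX^\tp y+\xi)=\sigma^2XD^\tp-\sigma^2XD^\tp\Xi^+\Xi=0 .
$$
An earlier look differs from the last one by $N_{l,j}-N_{l,j_l}$ with $j<j_l$.
This is a Brownian increment after time $h_{j_l}^2$, so it is uncorrelated with $y^*$.
Thus $y^*$ is independent of $\cT_{\mathbf j}$, which proves the first claim.

Next, let $\bar w=\EE[w\mid\xi]=\Omega D^\tp\Xi^+\xi$.
Then
\begin{equation}
y^*=y-\sigma^2X\Omega^{-1}\bar w,\qquad \widetilde y-y^*=-\sigma^2X\Omega^{-1}(w-\bar w).
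\label{eq:orth}
\end{equation}
These two vectors are independent, so $V_*\preceq\widetilde V$.
The lower bound is clear from \eqref{eq:ystar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
If $|B_l(h_j^2)|\le ah_j$ for all $l$ and $j$, then \eqref{eq:zeta} gives $\zeta=0$.
A union bound proves (i).
We prove (ii) in three steps.

In Step 1, we describe the selection event.
With $v$ as in the statement, the KKT conditions for support $\cE$ and signs $\cS$ read
$$
H_{\cdot,\cE}(\widehat b_\cE-\zeta_\cE)+\lambda\begin{pmatrix}\cS\\ u\end{pmatrix}=v,\qquad \diag(\cS)\widehat b_\cE>0,\qquad u\in\cD .
$$
By \eqref{eq:OU}, the linear equation has the unique solution $\widehat b_\cE=\zeta_\cE+\diag(\cS)O$ and $u=U$.
The objective is strictly convex, so
$$
\{E=\cE,S=\cS\}=\left\{O_l+\cS_l\zeta_l>0\text{ for all }l\in[q],\ U\in\cD\right\}.
$$

In Step 2, we show that the transcript determines this event.
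The vector $O$ is independent of $B_1,\dots,B_q$.
Hence ties $|O_l+N_{l,j}|=ah_j$ with $j\le J$ have probability zero.
Put $x_j=O_l+\cS_l\zeta_{l,j}$.
By \eqref{eq:zeta},
$$
x_j=\med\left(O_l+N_{l,j}-ah_j,\ x_{j+1},\ O_l+N_{l,j}+ah_j\right).
$$
For $j<j_l$, the two outer arguments have opposite signs, so $x_j$ has the sign of $x_{j+1}$.
For $j=j_l\le J$, both outer arguments have the sign of $O_l+N_{l,j_l}$, and so does $x_j$.
For $j=j_l=J+1$, we have $x_j=O_l=O_l+N_{l,j_l}$.
It follows that $x_1=O_l+\cS_l\zeta_l$ has the sign of the last look.
The selection event is therefore determined by $\cT$, up to a null set.

In Step 3, we condition on $\zeta_{\cE^c}$.
This vector is independent of $(y,w,N)$ and only shifts $(O,U)$ by a constant.
Proposition \ref{prop:transcript} thus gives $y^*\sim\cN(\mu,V_*)$ given $(\cT,\zeta_{\cE^c})$.
By Step 2, further conditioning on the selection changes nothing.
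\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shapes}]
Since $\Sigma_*\preceq\widetilde\Sigma$, result (b) gives $r\le1$.
The number $r$ is a function of $\cT$, so the coverage follows from Theorem \ref{thm:exact}.
\end{proof}

Theorem \ref{thm:unchanged} rests on the next lemma.
It says that when $\cA$ occurs, the transcript typically makes $\cA$ almost certain, no matter how unlikely $\cA$ was beforehand.

\begin{lemma}
\label{lem:key}
Let $A$ be a random vector that, on each event $\{(j_1,\dots,j_q)=\mathbf j\}$, equals a fixed affine function of $(y,w,N)$.
Let $\cF$ be generated by $(\cT,A)$, and put $\pi=\PP(\cA\mid\cF)$.
For $a>1$,
$$\EE[1-\pi\mid\cA]\le3qJ\bar\Phi(a-1).$$
\end{lemma}

\begin{proof}
By freezing, $O$ is Gaussian given $\cF$.
Its $l$th entry is a known value minus $N_{l,j_l}$.
Linear conditioning does not increase a Gaussian variance, so $\Var(O_l\mid\cF)\le h_{j_l}^2$.
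Define
$$
M=\min_{l:\ j_l\le J}\ O_l/h_{j_l},
$$
with $M=\infty$ if the set is empty.
If it is not empty, then given $\cF$, the variable $M$ is a $1$-Lipschitz function of a standard Gaussian vector.

The vector $U$ and the entries $O_l$ with $j_l=J+1$ are known given $\cF$.
When $\pi>0$, they satisfy their constraints, and $\cA$ reduces to $\{M>0\}$.
Suppose that $0<\pi<1$, and write $\pi=\Phi(x)$.
The $1$-neighborhood of $\{M>1\}$ lies in $\{M>0\}$, so (a) gives $\PP(M>1\mid\cF)\le\Phi(x-1)$.
We deduce that
\begin{equation}
\PP(M\le1\mid\cF,\cA)\ \ge\ 1-\frac{\Phi(x-1)}{\Phi(x)}\ \ge\ \frac23(1-\pi).
\label{eq:iso}
\end{equation}
The last inequality follows from the log-concavity of $\Phi$.
For $x\le0$, the ratio is at most $2\Phi(-1)<1/3$.
For $x\ge0$, the middle term is at least $\bar\Phi(x-1)-\bar\Phi(x)$, and $\bar\Phi(x-1)/\bar\Phi(x)\ge2\Phi(1)>5/3$.
The comparison of the outer terms in \eqref{eq:iso} is trivial when $\pi=1$, and $\pi>0$ almost surely on $\cA$.
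Averaging gives
$$\EE[1-\pi\mid\cA]\le\tfrac32\,\PP(M\le1\mid\cA).$$

On $\cA\cap\{M\le1\}$, there are $l\in[q]$ and $j\le J$ with $0<O_l\le h_j$ and $|O_l+N_{l,j}|>ah_j$.
This forces $|N_{l,j}|>(a-1)h_j$.
Under the unchanged randomization, $N$ is independent of $\cA$.
A union bound yields $\PP(M\le1\mid\cA)\le2qJ\bar\Phi(a-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unchanged}]
Conditioning a law on an event of probability $\pi$ moves it by at most $1-\pi$ in total variation.
Part (i) thus follows from Proposition \ref{prop:transcript} and Lemma \ref{lem:key} with $A=0$.

For (ii), freeze all quantities and suppose first that $s<\widetilde s$.
By \eqref{eq:orth}, $\widetilde\beta-\beta^*\sim\cN(0,\widetilde s^{\,2}-s^2)$ is independent of $\beta^*$.
Hence
$$
T\mid\beta^*\sim\cN(\beta^*,\vartheta^2),\qquad \Cov(T,\widetilde\beta)=0 .
$$
The variable $\widetilde\beta$ is independent of $(v,N)$, and $\beta^*$ is independent of the looks.
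Therefore
$$
\frac{\Cov(O_l,T)}{\Var(T)}=\frac{\Cov(O_l,\beta^*)}{s^2}=-\frac{\Cov(N_{l,j_l},\beta^*)}{s^2}=g_l .
$$
So $A=O-gT$ is uncorrelated with both $T$ and $\widetilde\beta$.
Any two of $\beta^*$, $\widetilde\beta$ and $T$ determine the third linearly.
It follows that $(\beta^*,T)$ is independent of $(\cT_{\mathbf j},A)$.

Given a value of $(\cT,A)$ compatible with $\cA$, the event $\cA$ is $\{I_-<T<I_+\}$.
Thus $\cP(\beta)$ is the conditional distribution function of $\beta^*$ evaluated at $\beta^*$, and it is uniform.
The length bound is (c), because $s^2(1+s^2/\vartheta^2)=\widetilde s^{\,2}$.
If $s=\widetilde s$, then $\beta^*=\widetilde\beta$ is independent of $(v,N)$.
In this case we take $A=O$, and all the claims are immediate.

It remains to locate the endpoints when $s<\widetilde s$.
Let $\pi_b$ be the probability of $(I_-,I_+)$ under $\cN(b,s^2+\vartheta^2)$.
On $\cA$, we have $\pi_\beta=\pi$ in the notation of Lemma \ref{lem:key}.
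The Cauchy--Schwarz inequality, applied to the Gaussian likelihood ratio, gives
$$
\left|\cP(b)-\Phi\left(\frac{\beta^*-b}{s}\right)\right|\le1-\pi_b\le\sqrt{1-\pi}\ \exp\left\{\frac{(b-\beta)^2}{2s^2}\right\}.
$$
As $\delta\to0$, the lemma gives $1-\pi=o_P(1)$, and part (i) gives $\beta^*-\beta=O_P(s)$.
Hence $\cP(\beta^*-ts)\to\Phi(t)$ in probability for every fixed $t$.
The function $\cP$ is decreasing, because the densities in \eqref{eq:pivot} have a monotone likelihood ratio.
The claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:carve}]
The two blocks of rows of $D$ are
$$
D_1=\diag(\cS)\begin{bmatrix}H_{\cE\cE}^{-1}&0\end{bmatrix},\qquad
D_2=\lambda^{-1}\begin{bmatrix}-H_{\cE^c\cE}H_{\cE\cE}^{-1}&I\end{bmatrix}.
$$
Here $H=X^\tp X$, so $D_2X^\tp X_\cE=0$ and $D_1\Omega D_2^\tp=0$.
Thus $\Xi$ is block diagonal, with first block $\diag(\cS)(\Theta+\Lambda)\diag(\cS)$.
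Also $\sigma^2D_1X^\tp C=\diag(\cS)\Sigma$ and $D_2X^\tp C=0$.
Substitution in \eqref{eq:ystar} gives the first formula in \eqref{eq:carve}, and the Woodbury identity gives the second.
Directly, $\widetilde\Sigma=(1+\sigma^2/\tau^2)\Sigma$.

For \eqref{eq:resolution}, let $j\le J$ be the first index with $(a+z)h_j\le|O_l|$.
Then $h_j$ is at least the right-hand side of \eqref{eq:resolution}.
If $|N_{l,j}|<zh_j$, then $|O_l+N_{l,j}|>ah_j$, and so $j_l\le j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:t}]
The vectors $X^\tp y$ and $C^\tp y$ are independent of the residual coordinates.
Condition on $\widehat\sigma_0$.
The procedure is then that of Theorem \ref{thm:exact}, with covariance $\sigma^2\Omega_0$, resolutions $\sigma h_j$ and threshold $a\widehat\sigma_0/\sigma$.
The matrix $\Xi$ is $\sigma^2$ times its stated version, so $\sigma$ cancels from the formula for $y^*$.
Hence $\beta^*\sim\cN(\beta,\sigma^2\Sigma_*)$ conditionally.
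The variable $d\widehat\sigma^2/\sigma^2\sim\chi^2_d$ is independent of $\beta^*$ and of everything on which we condition.
This gives the $t_d$ law.
The last claim is a union bound, since each $\sigma B_l(h_j^2)/(\widehat\sigma_0h_j)$ has the $t_{d_0}$ law.
\end{proof}

\subsection{Proofs of the comparison and the lower bounds}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
The vector $O$ has covariance $\Sigma/\rho$.
Given that $O_2,\dots,O_q$ are positive, they are independent half-normal variables, and
$$O_1=q+\sum_{l\ge2}\Sigma_{1l}O_l+O_P(1)=q+O_P(q^{1/4}).$$
Further conditioning on $O_1>0$ therefore has a vanishing effect.

The pivot of \citet{pft} is the distribution function of $\widehat\beta_1$ given $\cA$, the vector $O-\Sigma e_1O_1$, and the projection of $y$ orthogonal to $Ce_1$.
Here $e_1$ is the first coordinate vector.
This conditioning confines $O_1$ to an interval of length
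$$
\ell\le q^{3/4}\left(\min_{l\text{ even}}O_l+\min_{l\ge3\text{ odd}}O_l\right)=O_P(q^{-1/4}).
$$
Up to a constant, $\widehat\beta_1=\rho O_1+(1-\rho)\widetilde\beta_1$.
The variable $\widetilde\beta_1\sim\cN(\beta_1,1/(1-\rho))$ is independent of $O$ and of that projection.
So their pivot at $b$ lies between the two numbers
$$\Phi\left(\sqrt{1-\rho}\,\left(\widetilde\beta_1-b\pm\frac{\rho\ell}{1-\rho}\right)\right).$$
Its endpoints are thus within $o_P(1)$ of those from splitting.

For our pivot, $a=O(\sqrt{\log q})$, so $j_1=1$ with probability tending to one.
In that case $\Lambda\succeq qe_1e_1^\tp$.
By \eqref{eq:carve} and the Sherman--Morrison formula,
$$
1\le s^2\le1+\frac1{\tau^2}\left(1-\frac{q}{\tau^2+q(\Sigma^{-1})_{11}}\right).
$$
Since $(\Sigma^{-1})_{11}=\{1-(q-1)q^{-3/2}\}^{-1}\to1$, we get $s\to1$ in probability.
Theorem \ref{thm:unchanged}(ii) completes the proof.
\end{proof}

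\begin{proof}[Proof of Theorem \ref{thm:lower}]
We divide the proof into three steps.

In Step 1, we prove (i).
Fix $\mu$ and $l\in F$, and put $u=\cS_l\Sigma e_l$.
Under $\mu_t=\mu-tX_\cE u$, the target is $\beta-tu$.
The variable $O_l$ then has mean $\EE_\mu O_l-t\Sigma_{ll}$ and variance $\Sigma_{ll}/\rho$.
Hence, as $t\to\infty$,
$$\log\PP_{\mu_t}(\cA)\le-\tfrac12\rho\Sigma_{ll}t^2+O(t).$$
Given $\cA$, the likelihood ratio $R_t$ of $\mu_t$ to $\mu$ therefore satisfies, at each sample point,
$$
\log R_t=-t\,u^\tp\Sigma^{-1}(\widehat\beta-\beta)-\tfrac12\Sigma_{ll}t^2+\log\frac{\PP_\mu(\cA)}{\PP_{\mu_t}(\cA)}
\ \ge\ -\tfrac12(1-\rho)\Sigma_{ll}t^2-O(t).
$$
Let $Z=\Sigma_\circ^{-1/2}(\beta^\circ-\beta_F)$ and $0<c<1$.
Exactness at $\mu_t$ gives, for every $t$,
$$
\EE_\mu\left[R_t\exp\left\{\tfrac c2\big\|Z+t\Sigma_\circ^{-1/2}u_F\big\|_2^2\right\}\ \Big|\ \cA\right]=(1-c)^{-|F|/2}.
$$
The integrand tends to infinity wherever $c\,u_F^\tp\Sigma_\circ^{-1}u_F>(1-\rho)\Sigma_{ll}$.
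By Fatou's lemma, this event is null.
Letting $c\uparrow1$ and using the Cauchy--Schwarz inequality, we obtain
$$
\Sigma_{ll}^2=u_l^2\le(\Sigma_\circ)_{ll}\ u_F^\tp\Sigma_\circ^{-1}u_F\le(\Sigma_\circ)_{ll}\,(1-\rho)\Sigma_{ll}.
$$
This is (i).

In Step 2, we prove the lower bound in (ii).
Let $\cA'$ be the event that the perturbed rule reports $(\cE,\cS)$.
In this step, $(O,U)$ refers to the unchanged LASSO.
Since $D_2X^\tp X_\cE=0$, the vector $U$ is independent of $\widehat\beta$, and $\pi_0=\PP(U\in\cD)>0$ does not depend on $\beta$.
Also $\PP(O\not>0)=O(\delta^2)$, because $\log(1/\delta)=o(m^2)$.
The conditional probabilities of $\cA'$ and of $\{U\in\cD\}$ given $y$ differ by at most $\delta+\PP(O\not>0\mid y)$.
With the Cauchy--Schwarz inequality, this gives
\begin{equation}
\PP_\beta(\cA')=\pi_0+O(\delta),\qquad \EE_\beta[\widehat\beta-\beta\mid\cA']=O(\delta).
\label{eq:bias}
\end{equation}

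Put $\beta'=\beta-t\cS_le_l$, where
$$t=\theta_l+\sqrt{2\Var(O_l)\log(1/\delta)}=(1+o(1))\theta_l .$$
Then $\PP_{\beta'}(O_l>0)\le\delta$, so $\PP_{\beta'}(\cA')\le2\delta$.
The Kullback--Leibler divergence from the law under $\beta$ to the law under $\beta'$, both given $\cA'$, is
\begin{align*}
\mathrm{KL}&=\tfrac12t^2(\Sigma^{-1})_{ll}+t\cS_le_l^\tp\Sigma^{-1}\EE_\beta[\widehat\beta-\beta\mid\cA']+\log\frac{\PP_{\beta'}(\cA')}{\PP_\beta(\cA')}\\
&\le\tfrac12t^2(\Sigma^{-1})_{ll}-\log(1/\delta)+O(1),
\end{align*}
where we used \eqref{eq:bias} and $t\delta\to0$.

The statistic $\Sigma_\circ^{-1/2}(\beta^\circ-\beta')$ is standard normal under the second law.
Under the first law, its mean is $t\cS_l\EE_\beta[\Sigma_\circ^{-1/2}\mid\cA']e_l$.
A law with finite divergence from $\cN(0,I)$ has a finite mean, and the divergence is at least half the squared norm of that mean.
By the data processing inequality,
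$$t^2\big\|\EE_\beta[\Sigma_\circ^{-1/2}\mid\cA']e_l\big\|_2^2\le2\,\mathrm{KL}.$$
Thus $\mathrm{Loss}_{ll}\ge\{2\log(1/\delta)-O(1)\}/t^2$, as required.

In Step 3, we show that our procedure attains the bound.
It is a $\delta$-perturbation by Theorem \ref{thm:exact}(i).
The stated tuning gives $\gamma\to1$ and $a^2=(2+o(1))\log(1/\delta)=o(m^2)$.
All expectations below are conditional on $\cA'$, whose probability tends to $\pi_0$.
Put $L=\Sigma^{-1}-\Sigma_*^{-1}$.
By \eqref{eq:carve}, $0\preceq L\preceq\Sigma^{-1}$, and $L\preceq\Lambda^{-1}$ when $\Lambda$ is invertible.

Outside an event of probability $O(\delta)$, we have $|B_l(h_j^2)|<ah_j$ for all $l\in[p]$ and $j\le J$, and $O\ge\theta/2$.
There the proof of \eqref{eq:resolution} with $z=a$ gives the deterministic bound $\|\Lambda^{-1}\|=O(a^2/m^2)$.
Taking $z=\sqrt a$ instead gives $h_{j_l}\ge(1-o_P(1))\theta_l/a$.
By bounded convergence and $\delta m^2\to0$,
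$$
\EE L_{ll}\le(1+o(1))\frac{a^2}{\theta_l^2},\qquad \EE\|L\|^2=O\left(\frac{a^4}{m^4}+\delta\right)=o\left(\frac{a^2}{m^2}\right).
$$
Finally, let $K=\Sigma_*^{-1/2}=(\Sigma^{-1}-L)^{1/2}$.
This matrix is bounded, and the square root is smooth at $\Sigma^{-1}$, so $\|K-\Sigma^{-1/2}\|=O(\|L\|)$.
Therefore
$$
\mathrm{Loss}=\EE L+\EE(K-\EE K)^2=\EE L+o(a^2/m^2),
$$
and $\mathrm{Loss}_{ll}\le(2+o(1))\log(1/\delta)/\theta_l^2$.
\end{proof}

\end{document}
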